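# Floquet exponents of Mathieu equations and irrationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Mathieu's equation $y''+(a-2q\cos 2z)y=0$ has no nonzero periodic solution, of any period, when $a$ and $q\neq0$ are rational. More precisely, the square of its characteristic exponent is irrational. We also show that the characteristic values $a_n(q)$ and $b_n(q)$ are neither rational nor quadratic for rational $q\neq0$. More generally, we determine all the rational exponents of the equations $P(-i\,d/dx)y=2q\cos(x)\,y$ with rational coefficients, and give an irrationality measure for the other real exponents. The main step is the determination of the bilinear relations between two continued fractions with polynomial partial quotients.

## 1 Introduction

Let a linear differential equation be defined over a number field. Which arithmetic properties does its monodromy have? Around a regular singular point, the eigenvalues of the monodromy are $e^{2\pi i\nu}$ with $\nu$ algebraic. Around an irregular singular point there is in general no formula for $\nu$, and even its irrationality is a problem.

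The basic example is Mathieu's equation
$$y''+(a-2q\cos 2z)\,y=0,\qquad q\neq 0. \tag{M}$$
It has a nonzero solution with $y(z+\pi)=e^{i\pi\mu}y(z)$, and $\mu$ is called a *characteristic exponent*; cf. [MS]. The equation has a nonzero periodic solution exactly when $\mu$ is rational. Ince [In] showed that two independent solutions of period $2\pi$ never coexist. Here we decide whether a periodic solution can exist at all when $a$ and $q$ are rational.

We treat the following more general equation. Let $P$ be a nonconstant polynomial, let $q\neq0$, and consider
$$P\Big(-i\frac{d}{dx}\Big)y=2q\cos(x)\,y. \tag{E}$$
We call $\nu\in\mathbb C$ an *exponent* of (E) if some nonzero solution satisfies $y(x+2\pi)=e^{2\pi i\nu}y(x)$. Equation (M) is the case $P=a-4X^2$, with $x=2z$ and $\mu=2\nu$. Two examples show what can be expected.

**1.1 Example.** Fix a real $q\ne0$ and a rational $\mu$. The condition $y(z+\pi)=e^{i\pi\mu}y(z)$ defines a self-adjoint problem, which has infinitely many eigenvalues $a$. So rational exponents are plentiful, and any argument that excludes them has to use the arithmetic nature of $a$.

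**1.2 Example.** If $P=X$, then $y=e^{2iq\sin x}$ solves (E) for every $q$. So there are exceptions even with rational coefficients.

Throughout, $k$ denotes $\mathbb Q$ or an imaginary quadratic subfield of $\mathbb C$. The main theorem says that all the exceptions come from the symmetry visible in Example 1.2.

**1.3 Theorem.** *Let $P\in k[X]$ have degree $e\geq1$, and let $q^2\in k^\times$.*

*(a) An element $\nu\in k$ is an exponent of (E) if and only if $P(\nu+j+X)$ is an odd polynomial for some $j\in\mathbb Z$.*

*(b) If $P$ is even, then no exponent of (E) has its square in $k$.*

*(c) If $\nu$ is a real irrational exponent, there is a constant $C$ such that*
$$|\nu-r/s|\geq\exp(-C\,s^{18e+1})$$
*for all integers $r$ and $s\geq1$.*

The Fourier coefficients of a solution satisfy a three-term recurrence. This ties the problem to the continued fractions
$$\xi(P,c)=P(0)+\cfrac{c}{P(1)+\cfrac{c}{P(2)+\cdots}}\,,\qquad c\neq0,$$
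which converge in $\mathbb P^1(\mathbb C)$.

When $P$ is linear with rational coefficients and $c$ is rational, $\xi(P,c)$ is expressed by a quotient of Bessel functions, and Siegel [Si] proved that it is transcendental. In higher degree no such expression is available. When $c=1$ and the $P(n)$ are positive integers, the classical theory of regular continued fractions applies; cf. [Pe]. For general rational data, the denominators cost a factor $C^n$ at the $n$-th step. Legendre's argument for irrationality survives this loss, but the classical arguments about relations of degree two do not. Those are the relations we need.

**1.4 Theorem.** *(a) Let $K\subset\mathbb C$ be a number field of degree at most $2$, or a nonreal number field of degree at most $4$. If $P\in K[X]$ is nonconstant and $c\in K^\times$, then $\xi(P,c)\notin\mathbb P^1(K)$.*

*(b) Let $P_1,P_2\in k[X]$ be nonconstant, let $c_1,c_2\in k^\times$, and put $\xi_i=\xi(P_i,c_i)$. The numbers $1,\xi_1,\xi_2,\xi_1\xi_2$ are linearly dependent over $k$ if and only if*
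$$P_2(X)=\kappa\,P_1(X+j),\qquad c_2=\kappa^2c_1 \tag{1.4.1}$$
*for some $\kappa\neq0$ and some $j\in\mathbb Z$.*

The method is as follows. A relation of degree two produces a solution of a system $u_{n+1}=A(n)u_n$, with $A$ polynomial, whose factorial orders of growth at the infinite places add up to at most zero. The product formula alone is then inconclusive. The Hankel determinants of the solution, however, are divisible by a high power of almost every small prime, and this forces them to vanish.

The closest earlier work is the proof of the Lindemann–Weierstrass theorem by Bézivin and Robba [BR]; see also [BBR]. They deduce the rationality of a series from its $p$-adic behaviour at almost all primes. For exponential growth at every infinite place, the qualitative form of our criterion also follows from the theory of $G$-operators, in the way explained by André [An]. The matrix used in §5 is the $p$-curvature of a difference system [PS], and divisibility of Hankel determinants is used for congruence-preserving sequences in [De]. Our criterion allows different orders of growth at different places, and needs only finitely many terms of the sequence. To our knowledge, the applications to exponents and to quadratic characteristic values are new.

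In §2 we recall Kronecker's criterion in a finite form. In §3 we prove the formal analogue of Theorem 1.4(b). Sections 4 and 5 contain the estimates at the infinite and at the finite places, and §6 combines them. The theorems are proved in §7.

**1.5 An application.** For Mathieu's equation we obtain the following.

**1.6 Theorem.** *(a) If $a\in k$ and $q^2\in k^\times$, then $\mu^2\notin k$ for every characteristic exponent $\mu$ of (M). In particular (M) has no nonzero periodic solution.*

*(b) If (M) has a nonzero solution of period $2\pi$, then $\mathbb Q(a,q)$ is neither a number field of degree at most $2$ nor a nonreal number field of degree at most $4$.*

So on the transition curves $a=a_n(q)$ and $a=b_n(q)$ of the stability chart, the only rational or quadratic points are those with $q=0$.

**1.7 Remark.** One expects $\mu$, $a_n(q)$ and $b_n(q)$ to be transcendental at algebraic parameters with $q\neq0$. We do not prove this. For fields of higher degree the orders of growth have a positive sum, and the criterion of §6 does not apply.

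## 2 A criterion for linear recurrence

Let $S$ be the shift, $(Sw)_n=w_{n+1}$. For a complex sequence $w=(w_n)_{n\geq0}$ put
$$H_m(w)=\det(w_{i+j})_{0\leq i,j<m},\qquad H_0(w)=1 .$$

**2.1 Lemma** (Kronecker). *Suppose that $1\le m_0\le N$ and that $H_m(w)=0$ for $m_0\leq m\leq N$. Then there is a monic polynomial $Q$ of degree less than $m_0$ such that $(Q(S)w)_n=0$ for $0\leq n<N$. The value $N=\infty$ is allowed.*

*Proof.* Let $\rho<m_0$ be maximal with $H_\rho(w)\neq0$. There is a monic $Q$ of degree $\rho$ such that $w'=Q(S)w$ vanishes at $0,\dots,\rho-1$. Suppose that $w'\neq0$, and let $n\geq\rho$ be the first index with $w'_n\neq0$.

In $H_{n+1}(w)$, row operations replace each row $i\geq\rho$ by $(w'_{i-\rho+j})_j$. This gives
$$H_{n+1}(w)=\pm H_\rho(w)\,(w'_n)^{\,n+1-\rho}\neq0 .$$
Since $n+1>\rho$, we must have $n+1>N$. ∎

An *exponential polynomial* is a sequence $\sum_\lambda\lambda^nG_\lambda(n)$, where $\lambda$ runs over finitely many nonzero complex numbers and the $G_\lambda$ are nonzero polynomials, possibly vector valued. Its *order* is $\sum_\lambda(1+\deg G_\lambda)$. We will use two standard facts:

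- If such a sum has order at most $R$ and vanishes at $R$ consecutive integers, then it is empty.
- If it is not empty, its generating series has a pole.

## 3 Formal continued fractions

Let $P\in\mathbb C[X]$ have degree $e\geq1$, and let $c\neq0$. The recurrence
$$v_n=P(n)\,v_{n+1}+c\,v_{n+2} \tag{R}$$
is equivalent to the system $U_{n+1}=A(n)U_n$, where
$$U_n=\begin{pmatrix}v_n\\ v_{n+1}\end{pmatrix},\qquad A(X)=\begin{pmatrix}0&1\\ 1/c&-P(X)/c\end{pmatrix}.$$
The determinant of $A$ is the constant $-1/c$, so $A^{-1}$ is also polynomial.

In the field $\mathbb C((1/X))$, with its usual degree, the continued fraction
$$\Xi(X)=P(X)+\cfrac{c}{P(X+1)+\cfrac{c}{P(X+2)+\cdots}}$$
converges. It has degree $e$ and satisfies
$$\Xi(X)=P(X)+\frac{c}{\Xi(X+1)},\qquad A(X)\binom{\Xi(X)}{1}=\frac1{\Xi(X+1)}\binom{\Xi(X+1)}{1}. \tag{3.0.1}$$
For an integer $f\geq1$, the complete quotients in the regular continued fraction of $\Xi(fX)$ are nonzero constant multiples of the series $\Xi(fX+i)$, $i\geq0$. This expansion is infinite, so $\Xi(fX)\notin\mathbb C(X)$.

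We need Serret's theorem for Laurent series; cf. [Sc]. We recall its short proof.

**3.1 Lemma.** *Let $\alpha,\beta\in\mathbb C((1/X))$ be irrational. Suppose that $G\binom{\alpha}{1}=h\binom{\beta}{1}$ with $G\in GL_2(\mathbb C[X])$. Then some complete quotient of $\beta$ is a constant multiple of a complete quotient of $\alpha$.*

*Proof.* Let $a/b$ be a convergent of $\alpha$ of large index, and put $\binom{a'}{b'}=G\binom ab$. Then
$$a'-b'\beta=h^{-1}\det G\cdot(a-b\alpha),\qquad b'=hb+G_{21}(a-b\alpha).$$
Hence $\deg b'=\deg b+\deg h$ and $\deg b'+\deg(a'-b'\beta)<0$. By Legendre's criterion, $a'/b'$ is a convergent of $\beta$.

Two distinct convergents are consecutive exactly when their determinant is constant. So $G$ sends two consecutive convergent vectors of $\alpha$, of large index, to constant multiples of two consecutive convergent vectors of $\beta$, in the same order. A complete quotient is the ratio of the coordinates of $\binom\alpha1$, respectively $\binom\beta1$, in such a basis. ∎

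Now take two pairs $(P_1,c_1)$ and $(P_2,c_2)$, of degrees $e_1$ and $e_2$, with matrices $A_1,A_2$ and series $\Xi_1,\Xi_2$. Put
$$\ell=\operatorname{lcm}(e_1,e_2),\qquad f_i=\ell/e_i,\qquad B_i(X)=A_i(f_iX+f_i-1)\cdots A_i(f_iX).$$

**3.2 Proposition.** *Suppose that there are $\lambda\in\mathbb C^\times$ and a nonzero matrix $G\in M_2(\mathbb C[X])$ such that*
$$\lambda\,G(X+1)\,B_1(X)=B_2(X)\,G(X). \tag{3.2.1}$$
*Then (1.4.1) holds for some $\kappa\in\mathbb C^\times$ and $j\in\mathbb Z$.*

*Proof.* Put $V_i(X)=\binom{\Xi_i(f_iX)}{1}$. By (3.0.1),
$$B_i(X)V_i(X)=\theta_i(X)V_i(X+1),\qquad\deg\theta_i=-\ell .$$
Let $W=\det(GV_1,V_2)$. Applying $B_2$ to both columns gives
$$\det B_2\cdot W(X)=\lambda\,\theta_1(X)\,\theta_2(X)\,W(X+1).$$
Since $\det B_2$ is a nonzero constant, comparison of degrees shows that $W=0$.

Suppose that $G$ has rank one. Its kernel and its image are defined over $\mathbb C(X)$. The slope of $V_1$ is irrational, so $GV_1\neq0$. Then $V_2$ spans the image of $G$, although its slope is also irrational. This is impossible, so $\det G\neq0$.

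By (3.2.1), $\det G(X+1)$ is a constant multiple of $\det G(X)$. Hence $\det G$ is constant, and Lemma 3.1 applies. It gives
$$\Xi_2(f_2X+i_2)=\kappa\,\Xi_1(f_1X+i_1)$$
for some $\kappa\neq0$ and some integers $i_1,i_2$. Comparing degrees, we find $e_1=e_2$ and $f_1=f_2=1$. Thus $\Xi_2(X)=\kappa\,\Xi_1(X+j)$ with $j=i_1-i_2$.

The polynomial parts give $P_2(X)=\kappa P_1(X+j)$. The fractional parts give $c_2=\kappa^2c_1$. ∎

## 4 Growth at the infinite places

We keep the notation of §3 and put $M_n=A(n-1)\cdots A(0)$. The letter $C$ denotes constants independent of $n$. Since $\|A(n)^{\pm1}\|\leq C(n+1)^e$, we have
$$\|M_n^{\pm1}\|\leq C^{n+1}\,n!^{\,e}. \tag{4.0.1}$$

**4.1 Lemma.** *The continued fraction $\xi(P,c)$ converges in $\mathbb P^1(\mathbb C)$. There is a nonzero solution $v$ of (R) such that*
$$v_0/v_1=\xi(P,c),\qquad |v_n|\leq C^{n+1}\,n!^{-e}.$$
*Every solution of at most exponential growth is a multiple of $v$.*

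*Proof.* Choose $\rho>0$ with $\rho^2\geq2|c|$, and $n_0$ with $|P(n)|\geq2\rho$ for $n\geq n_0$. For these $n$, the map $x\mapsto P(n)+c/x$ sends $\{|x|\geq\rho\}\cup\{\infty\}$ into the disc $|x-P(n)|\leq\rho/2$. It divides distances between finite points of that set by at least $2$.

So for $n\ge n_0$ the tail of the continued fraction starting at $P(n)$ converges to a number $x_n$ with
$$|x_n-P(n)|\leq\rho/2,\qquad x_n=P(n)+c/x_{n+1}.$$
The whole fraction is the image of $x_{n_0}$ under a homography, so it converges as well. Put $v_{n_0}=1$ and $v_{n+1}=v_n/x_n$ for $n\geq n_0$, and extend $v$ backwards by (R). This solution has the stated properties.

If $v'$ is another solution, then $v_nv'_{n+1}-v_{n+1}v'_n$ is a constant times $(-1/c)^n$. If $v'$ grows at most exponentially, that constant must be zero. ∎

We call $v$ the *minimal solution*. For two pairs as in §3 and $\gamma\in GL_2(\mathbb C)$, put
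$$G_n=M^{(2)}_{f_2n}\;\gamma\;\big(M^{(1)}_{f_1n}\big)^{-1}.$$
Then
$$G_{n+1}=B_2(n)\,G_n\,B_1(n)^{-1}, \tag{4.1.1}$$
which is a linear system of size $4$ with polynomial coefficients.

**4.2 Lemma.** *If the homography $\gamma$ sends $\xi(P_1,c_1)$ to $\xi(P_2,c_2)$, then $\|G_n\|\leq C^{n+1}$.*

*Proof.* Let $U$ be the initial vector of the minimal solution for the first pair, and complete it to a basis $U,U'$. Then $\gamma U$ is the initial vector of a minimal solution for the second pair. Write $N_i=M^{(i)}_{f_in}$. By Cramer's rule, for every $Y\in\mathbb C^2$,
$$G_nY=\frac{\det(Y,N_1U')\;N_2\gamma U-\det(Y,N_1U)\;N_2\gamma U'}{\det N_1\cdot\det(U,U')}.$$

Up to an exponential factor, $(f_in)!^{\,e_i}$ equals $n!^{\,\ell}$. By Lemma 4.1, the vectors $N_1U$ and $N_2\gamma U$ have norm at most $C^{n+1}n!^{-\ell}$. By (4.0.1), the vectors $N_1U'$ and $N_2\gamma U'$ have norm at most $C^{n+1}n!^{\,\ell}$. The factorials cancel in both terms of the numerator. Finally, $\det N_1=(-1/c_1)^{f_1n}$. ∎

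## 5 Divisibility at the finite places

In this section $\mathcal O$ is a subring of $\mathbb C$ and $p$ is a prime number. We consider an arbitrary matrix $A\in M_r(\mathcal O[X])$ and a sequence of vectors with
$$u_0\in\mathcal O^r,\qquad u_{n+1}=A(n)u_n .$$
Put $\Pi(X)=A(X+p-1)\cdots A(X)$, and let $\chi\in\mathcal O[T]$ be the characteristic polynomial of $\Pi(0)$.

**5.1 Lemma.** *For every $t\geq0$, all the terms of the sequence $\chi(S^p)^t\,u$ lie in $p^{\lceil t/2\rceil}\mathcal O^r$.*

*Proof.* Write $\Pi(n)=N\,A(n)$. Then
$$\Pi(n+1)=A(n+p)\,N\equiv A(n)\,N\pmod p .$$
So the characteristic polynomial of $\Pi(n)$ is congruent to $\chi$ modulo $p$ for every $n\ge0$. By the Cayley–Hamilton theorem,
$$\chi(\Pi(n))\equiv0\pmod p. \tag{5.1.1}$$

Fix $n_0\ge0$ and put $U_m=u_{n_0+pm}$. On this progression, $S^p$ acts as the shift $T$ in the variable $m$. Expanding the polynomial $\Pi$ at $n_0$, we get
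$$U_{m+1}=\Big(\Pi_0+\sum_{i\geq1}(pm)^i\,\Pi_i\Big)U_m,\qquad \Pi_i\in M_r(\mathcal O),\quad\Pi_0=\Pi(n_0).$$

Let $\mathcal F_t$ be the additive group generated by the sequences
$$m\longmapsto p^am^b\,L\,U_m,\qquad L\in M_r(\mathcal O),\quad a,b\geq0,\quad 2a-b\geq t .$$
Apply $T$ to such a generator. Lowering the exponent of $m$ increases $2a-b$, and so does multiplication by $pm$. Therefore
$$T\big(p^am^bL\,U_m\big)\equiv p^am^b\,L\,\Pi_0\,U_m\pmod{\mathcal F_{t+1}} .$$
In particular $T$ preserves each $\mathcal F_t$. Iterating, we obtain
$$\chi(T)\big(p^am^bL\,U_m\big)\equiv p^am^b\,L\,\chi(\Pi_0)\,U_m\pmod{\mathcal F_{t+1}} .$$
The right side lies in $\mathcal F_{t+2}$ by (5.1.1). Thus $\chi(T)\mathcal F_t\subset\mathcal F_{t+1}$.

Since $U\in\mathcal F_0$, we have $\chi(T)^tU\in\mathcal F_t$. Every generator of $\mathcal F_t$ has $a\geq t/2$, and the lemma follows. ∎

**5.2 Proposition.** *Let $w$ be a coordinate of $u$. Then $H_m(w)\in p^{E}\mathcal O$, where*
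$$E=\sum_{i=0}^{m-1}\Big\lfloor\frac{i}{rp}\Big\rfloor .$$

*Proof.* Put $t_i=\lfloor i/(rp)\rfloor$ and
$$Q_i(T)=T^{\,i-rp\,t_i}\,\chi(T^p)^{t_i}.$$
This polynomial is monic of degree $i$, with coefficients in $\mathcal O$. Unitriangular row and column operations therefore give
$$H_m(w)=\det\big((Q_i(S)Q_j(S)w)_0\big)_{0\leq i,j<m}.$$
By Lemma 5.1, the entry $(i,j)$ is divisible by $p^{\lceil(t_i+t_j)/2\rceil}$. So every term in the expansion of the determinant is divisible by $p^{\sum t_i}$. ∎

## 6 Balanced solutions

Let $K\subset\mathbb C$ be a number field. Let $A\in M_r(K[X])$ have degree at most $g$, and let
$$u_0\in K^r,\qquad u_{n+1}=A(n)u_n .$$
Let $\delta$ be a positive integer such that $\delta A$ and $\delta u_0$ have algebraic integer coefficients.

**6.1 Definition.** Let $B\geq1$, and let $N$ be a positive integer or $\infty$. We say that $u$ is *balanced up to $N$, with constant $B$*, if there are real numbers $s_\sigma$, indexed by the embeddings $\sigma:K\to\mathbb C$, such that
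$$\sum_\sigma s_\sigma\leq0,\qquad \|\sigma(u_n)\|\leq B^{n+1}\,n!^{\,s_\sigma}\quad\text{for }0\le n\leq2N .$$
Here $\|\cdot\|$ is the maximum norm.

**6.2 Theorem.** *Suppose that $u$ is balanced up to $N$, with constant $B$, and that $u_n\neq0$ for all $n$. There is a constant $C_0\geq1$, depending only on $r$ and $\max|s_\sigma|$, with the following property. Put*
$$m_0=\lceil C_0\,B^{2r}\delta^{2r+1}\rceil,$$
*and suppose that $N\geq(r(g+1)+2)\,m_0$. Then:*

*(a) for $m_0\leq n<N$, the sequence $u$ coincides with a nonzero exponential polynomial;*

*(b) there are $\lambda\in\mathbb C^\times$ and a nonzero $G\in\mathbb C[X]^r$ such that $\lambda\,G(X+1)=A(X)\,G(X)$.*

*Proof.* Let $w$ be a coordinate of $u$. Suppose that $1\le m\leq N$ and $H_m(w)\neq0$. The implied constants below depend only on $r$ and $\max|s_\sigma|$.

The vector $\delta^{n+1}u_n$ is integral, so $\Delta=\delta^{m^2}H_m(w)$ is a nonzero algebraic integer. Apply Proposition 5.2 with $\mathcal O=\mathcal O_K[1/\delta]$. For each prime $p\nmid\delta$, the number $\Delta$ is divisible in $\mathcal O_K$ by a power of $p$ of exponent at least
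$$\frac{m(m-1)}{2rp}-m .$$
We use the estimates
$$\sum_{p\leq m}\frac{\log p}{p}=\log m+O(1),\qquad \sum_{p\leq m}\log p=O(m),\qquad \sum_{p\mid\delta}\frac{\log p}{p}\leq\log\delta .$$
They give
$$\frac{\log|N_{K/\mathbb Q}\,\Delta|}{[K:\mathbb Q]}\geq\frac{m^2}{2r}\,(\log m-\log\delta)-O(m^2). \tag{6.2.1}$$

For the upper bound, note that $i!\,j!\leq(i+j)!\leq2^{i+j}\,i!\,j!$. So for every permutation $\pi$ of $\{0,\dots,m-1\}$,
$$\sum_i\log\,(i+\pi(i))!=m^2\log m+O(m^2).$$
Expanding the determinant, we obtain, whatever the sign of $s_\sigma$,
$$\log|\sigma(\Delta)|\leq m^2\log(B\delta)+s_\sigma\,m^2\log m+O(m^2).$$
Average over $\sigma$ and compare with (6.2.1). Since $\sum s_\sigma\leq0$,
$$\log m\leq2r\log B+(2r+1)\log\delta+O(1).$$
For a suitable $C_0$, this proves that $H_m(w)=0$ whenever $m_0\leq m\leq N$.

By Lemma 2.1, each coordinate of $u$ agrees, for $n<N$, with a sequence annihilated by a monic polynomial in $S$ of degree less than $m_0$. Hence
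$$u_n=\sum_\lambda\lambda^nG_\lambda(n)\qquad(m_0\leq n<N),$$
where the right side is an exponential polynomial of order at most $rm_0$. It is nonzero because $u_{m_0}\neq0$. This proves (a).

The sum
$$\sum_\lambda\lambda^n\big(\lambda\,G_\lambda(n+1)-A(n)\,G_\lambda(n)\big)$$
has order at most $r(g+1)m_0$. It vanishes for $m_0\leq n\leq N-2$, and this range contains at least $r(g+1)m_0$ integers. So each of its terms vanishes identically, which proves (b). ∎

**6.3 Corollary.** *Let $(P_1,c_1)$, $(P_2,c_2)$ and $\gamma\in GL_2(K)$ be defined over a number field $K$. Suppose that, for every embedding $\sigma$, the homography $\sigma(\gamma)$ sends $\xi(\sigma P_1,\sigma c_1)$ to $\xi(\sigma P_2,\sigma c_2)$. Then (1.4.1) holds.*

*Proof.* By Lemma 4.2, the solution $(G_n)$ of (4.1.1) is balanced up to $\infty$, with all $s_\sigma=0$. Its terms are invertible matrices. Theorem 6.2(b) gives a nonzero polynomial solution of (3.2.1), and Proposition 3.2 concludes. ∎

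## 7 Proofs of the main theorems

**7.1 Proof of Theorem 1.4.**

(a) Suppose that $\xi(P,c)\in\mathbb P^1(K)$. Then the minimal solution can be scaled to take its values in $K$.

For the inclusion $K\subset\mathbb C$ and for its complex conjugate, Lemma 4.1 allows $s_\sigma=-e$. For the other embeddings, (4.0.1) allows $s_\sigma=e$. By the hypothesis on $K$, at least half of the embeddings are of the first kind. So the sequence of vectors $U_n$ is balanced up to $\infty$, and none of its terms is zero.

By Theorem 6.2(a), it is eventually a nonzero exponential polynomial, so its generating series has a pole. But this series is entire by Lemma 4.1, a contradiction.

(b) By (a), the numbers $\xi_1$ and $\xi_2$ are finite and lie outside $k$. A bilinear relation with a singular nonzero coefficient matrix would factor, and would put $\xi_1$ or $\xi_2$ in $k$. So the four numbers are dependent exactly when $\xi_2=\gamma(\xi_1)$ for some $\gamma\in GL_2(k)$.

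Every embedding of $k$ is the inclusion or its complex conjugate. Hence such a relation holds at every embedding, and Corollary 6.3 gives (1.4.1).

Conversely, if (1.4.1) holds then $\kappa\in k$, and the dependence follows from
$$\xi(\kappa P,\kappa^2c)=\kappa\,\xi(P,c),\qquad \xi(P(X),c)=P(0)+\frac{c}{\xi(P(X+1),c)}. \tag{7.1.1}$$
∎

We now return to equation (E). For $\nu\in\mathbb C$ put
$$\xi_+=\xi(P(\nu+X),-q^2),\qquad \xi_-=\xi(P(\nu-X),-q^2).$$
The next lemma is the classical continued fraction equation for the exponents; cf. [MS].

**7.2 Lemma.** *The number $\nu$ is an exponent of (E) if and only if*
$$\xi_-=P(\nu)-\xi_+\quad\text{in }\mathbb P^1(\mathbb C). \tag{7.2.1}$$

*Proof.* A solution with exponent $\nu$ has an expansion $\sum_{n\in\mathbb Z}y_ne^{i(\nu+n)x}$. Its coefficients are bounded and satisfy
$$P(\nu+n)\,y_n=q\,(y_{n-1}+y_{n+1}).$$
The sequences
$$v_n^+=q^{-n}y_{n-1},\qquad v_n^-=q^{-n}y_{1-n}\qquad(n\geq0)$$
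are nonzero solutions of (R) for the pairs $(P(\nu\pm X),-q^2)$. They grow at most exponentially, so they are minimal by Lemma 4.1. Hence
$$\xi_+=q\,y_{-1}/y_0,\qquad \xi_-=q\,y_1/y_0,$$
and the recurrence at $n=0$ gives (7.2.1).

Conversely, if (7.2.1) holds, the two minimal solutions can be scaled so that they define the same $y_{-1},y_0,y_1$. The resulting coefficients decay factorially in both directions, and their Fourier series solves (E). ∎

Two special cases of (7.2.1) will be used. Both follow from (7.1.1), with $\kappa=\pm1$.

**(I)** Suppose that $P(\nu-X)=\kappa P(\nu+X)$. Then $\xi_-=\kappa\,\xi_+$. If $\kappa=-1$, then $P(\nu)=0$ and (7.2.1) holds. If $\kappa=1$, then (7.2.1) says that $\xi_+\in\{P(\nu)/2,\infty\}$.

**(II)** Suppose that $P(\nu-X)=\kappa P(\nu+1+X)$, and put $\eta=\xi(P(\nu+1+X),-q^2)$. Then $\xi_-=\kappa\eta$ and $\xi_+=P(\nu)-q^2/\eta$. So (7.2.1) says that $\eta^2=\kappa q^2$.

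**7.3 Proof of Theorem 1.3.**

(a) Exponents are defined modulo $\mathbb Z$. If $P(\nu+j+X)$ is odd, then $\nu$ is an exponent by (I).

Conversely, let $\nu\in k$ be an exponent. By (7.2.1) and Corollary 6.3,
$$P(\nu-X)=\kappa\,P(\nu+j+X),\qquad\kappa^2=1,\quad j\in\mathbb Z. \tag{7.3.1}$$
Adding an integer to $\nu$, we may assume that $j\in\{0,1\}$.

If $j=1$, then (II) puts $\eta$ in an extension of $k$ of degree at most $2$. If $j=0$ and $\kappa=1$, then (I) puts $\xi_+$ in $\mathbb P^1(k)$. Both contradict Theorem 1.4(a). So $j=0$ and $\kappa=-1$, which means that $P(\nu+X)$ is odd.

(b) Let $\nu$ be an exponent with $\nu^2\in k$, and put $K=k(\nu)$. Since $P$ is even, replacing $\nu$ by $-\nu$ exchanges $\xi_+$ and $\xi_-$, and so preserves (7.2.1). Complex conjugation of all the data also preserves it. Thus (7.2.1) holds at every embedding of $K$.

Corollary 6.3 then gives (7.3.1). That identity says that the roots of $P$ are symmetric about $\nu+j/2$. Their mean is $0$, so $\nu=-j/2\in k$. This contradicts (a), because $P$ has even degree.

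(c) For $t\in\mathbb C$, form the matrices $G_n(t)$ of §4 from the pairs $(P(t+X),-q^2)$ and $(P(t-X),-q^2)$, with
$$\gamma=\begin{pmatrix}-1&P(t)\\0&1\end{pmatrix}.$$
Here $f_1=f_2=1$, and the system (4.1.1) has size $4$ and degree at most $2e$. The constants below depend only on $P$, $q$ and $\nu$.

The entries of $G_n(t)$ are polynomials in $t$, bounded by $C^{n+1}n!^{\,2e}$ on the disc $|t-\nu|\leq2$. By Lemmas 7.2 and 4.2, $\|G_n(\nu)\|\leq C^{n+1}$. Let $\rho=r/s$ with $|\rho-\nu|\leq1$. Cauchy's inequality gives
$$\|G_n(\rho)\|\leq C^{n+1}\big(1+|\rho-\nu|\;n!^{\,2e}\big).$$

At $t=\rho$ the system and its initial value are defined over $k$, and we may take $\delta=\delta_0s^{2e}$ with $\delta_0$ fixed. Take $B=2C$ and all $s_\sigma=0$. The integer $m_0$ of Theorem 6.2 is then $O(s^{18e})$. Put $N=(8e+6)\,m_0$.

Suppose that $|\rho-\nu|\leq(2N)!^{-2e}$. Then $(G_n(\rho))$ is balanced up to $N$. By Theorem 6.2(b) and Proposition 3.2, the identity (7.3.1) holds with $\rho$ in place of $\nu$. So $\rho$ differs from the mean of the roots of $P$ by an element of $\frac12\mathbb Z$. The rationals with this property stay at a positive distance from $\nu$.

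For all other $\rho$ we have
$$|\rho-\nu|>(2N)!^{-2e}\geq\exp(-C'\,s^{18e+1}).$$
Enlarging $C'$ covers the remaining cases. ∎

**7.4 Proof of Theorem 1.6.** Take $P=a-4X^2$ and $\nu=\mu/2$.

(a) The assertion $\mu^2\notin k$ is Theorem 1.3(b).

Suppose that a nonzero solution has period $\tau\neq0$. Subtracting the translated equation shows that $\cos(2z+2\tau)=\cos2z$, so $\tau\in\pi\mathbb Z$. A nonzero power of the monodromy matrix then has the eigenvalue $1$. So $\mu$ is rational, which is impossible.

(b) A solution of period $2\pi$ gives the exponent $\nu=0$ or $\nu=-1/2$. Put $K=\mathbb Q(a,q)$.

If $\nu=0$, then (I) applies with $\kappa=1$ and gives $\xi_+\in\{a/2,\infty\}$. If $\nu=-1/2$, then (II) applies with $\kappa=1$ and gives $\eta=\pm q$. In both cases a continued fraction defined over $K$ takes its value in $\mathbb P^1(K)$. Theorem 1.4(a) therefore excludes the fields listed in the statement. ∎
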